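\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Horn}{\mathsf{Horn}}
\newcommand{\Levy}{\mathsf{Levy}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathsf{d}}

\begin{document}

\title[Permutation-invariant matrices and undecidability]{Permutation-invariant random matrices: positivity, Fock space and undecidability of the limiting spectra}
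\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which eigenvalue distributions can be produced by adding independent Hermitian matrices whose laws are invariant by conjugation by the symmetric group. With unitary invariance the answer is the free convolution, and with no constraint on the eigenvectors it is given by Horn's inequalities. We prove that with permutation invariance there is no effective answer. Given two finitely supported spectra and a polynomial $f$, no algorithm can approximate the largest limiting value of $\E\tr f(A+PBP^*)$, where $P$ is a uniform permutation matrix. The same holds for the time-one spectrum of permutation-invariant L\'evy processes with a given L\'evy measure. The proofs start from the theorem $\mathsf{MIP}^*=\mathsf{RE}$.

On the algebraic side, we characterize the positive $\cP$-L\'evy processes by the conditional positivity of their cumulants, and we realize them on a Fock space indexed by trees. This answers two questions of Gabriel in the deterministic case. The algebraic and matricial theories differ: some positive $\cP$-L\'evy process has eigenvalue distributions which no permutation-invariant matricial L\'evy process approaches.
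\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\cP$-freeness of Gabriel \cite{Gab} and the traffic independence of Male \cite{Male} describe large independent matrices which are invariant in law by conjugation by permutation matrices. They contain classical and free independence as special cases. The first three questions which close \cite{Gab} ask for a characterization of the positive $\cP$-L\'evy processes, for a Fock space on which they act, and for a better understanding of approximation by random matrices. In this article we answer the first two for deterministic distributions. Concerning the third, we show that the limits of matrices admit no effective description, even if one only looks at eigenvalues.

\subsection{Reminder about sums of Hermitian matrices}

Let $\tr=\frac1N\Tr$. Let $A_N$ and $B_N$ be Hermitian matrices whose eigenvalue distributions converge to compactly supported measures $\mu$ and $\nu$. If the eigenvectors are arbitrary, the possible limits for $A_N+B_N$ are described by the recursive list of Horn's inequalities \cite{Kl,KT}. The same list is valid in every finite factor \cite{BCDLT}. If $B_N$ is conjugated by a Haar unitary matrix, the only limit is $\mu\boxplus\nu$ \cite{Voi}. Conjugation by a permutation lies between these two cases.

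\begin{definition}
The set $\Horn(\mu,\nu)$ consists of the weak limit points of the mean eigenvalue distributions of $A_N+P_NB_NP_N^*$. Here $P_N$ is a uniform permutation matrix, and $(A_N)$, $(B_N)$ range over all deterministic Hermitian sequences whose eigenvalue distributions converge weakly to $\mu$ and $\nu$.
\end{definition}

Any pair of independent permutation-invariant matrices is a mixture of such models. The set $\Horn(\mu,\nu)$ contains $\mu*\nu$ and $\mu\boxplus\nu$. The results of \cite{Male,Gab,ACDGM} compute the limit from finer observables of $A_N$ and $B_N$, but they do not say which limits occur.

There is a parallel question in continuous time. Consider Hermitian additive L\'evy processes $(X^N_t)_{t\ge0}$ which are invariant in law by conjugation by permutation matrices. Suppose that they converge in $\cP$-distribution to a $\cP$-L\'evy process, with the asymptotic factorization property. This is the setting of \cite[Theorem 6.1]{Gab}. Let $\mu_t$ be the limiting eigenvalue distribution at time $t$.

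\begin{definition}
Let $\eta$ be a finite measure carried by a finite subset of $\R\setminus\{0\}$. The limit has \emph{spectral L\'evy measure} $\eta$ if $\frac1t\int y^k\,d\mu_t\to\int y^k\,d\eta$ as $t\to0$, for every $k\geq1$. The set of the corresponding measures $\mu_1$ is denoted by $\Levy(\eta)$.
\end{definition}

Diagonal processes give the classical compound Poisson law, and unitarily invariant ones give the free compound Poisson law. More generally, every freely infinitely divisible law has a matricial model \cite{BG,CaD}.

We use one deep external result. We call \emph{strategy} on two finite sets $\mathcal X,\mathcal Y$ a family $(F_\alpha)_{\alpha\in\mathcal X\times\mathcal Y}$ of positive semidefinite matrices of the same size, such that $\sum_aF_{(x,a)}\le1$ for every $x\in\mathcal X$.

\begin{theorem}[Ji, Natarajan, Vidick, Wright, Yuen \cite{MIP}]\label{th:mip}
There is an algorithm which associates with each Turing machine two finite sets $\mathcal X,\mathcal Y$ and non-negative rational numbers $\gamma_{\alpha\beta}$, with the following properties.
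\begin{enumerate}
\item If the machine halts, some strategy made of projections, with $\sum_aF_{(x,a)}=1$ for all $x$, satisfies $\sum\gamma_{\alpha\beta}\tr(F_\alpha F_\beta)=1$.
\item If it does not halt, every strategy satisfies $\sum\gamma_{\alpha\beta}\tr(F_\alpha F_\beta)\le\frac12$.
\end{enumerate}
\end{theorem}

This is the synchronous form of $\mathsf{MIP}^*=\mathsf{RE}$; see also \cite{GH}. The perfect strategies of \cite{MIP} are synchronous, hence tracial \cite{PSSTW}. In the second case, a strategy can be completed to a family of measurements without decreasing its value, and $\tr(F_\alpha F_\beta)$ is then a correlation of the maximally entangled state.

\subsection{Layout of the article}

\subsubsection{Positivity and Fock space}
Section \ref{sec:fock} is algebraic.

\begin{result}
A positive deterministic $\cP$-distribution is infinitely divisible if and only if its cumulants are conditionally positive (Theorem \ref{th:schoenberg}). The Hilbert spaces of the associated L\'evy process are explicit Fock spaces indexed by trees (Theorem \ref{th:fock}).
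\end{result}

\subsubsection{The limiting spectra}
Section \ref{sec:models} describes the generators which have a matricial model. In Section \ref{sec:anderson} we encode Theorem \ref{th:mip} in the density of states of a matrix perturbed by a random diagonal potential. Sections \ref{sec:horn} and \ref{sec:levy} contain the two main results.

\begin{result}
Given finitely supported rational measures $\mu,\nu$ and a rational polynomial $f$, it is undecidable whether $\sup\{\int f\,d\rho:\rho\in\Horn(\mu,\nu)\}$ is at least $1$ or at most $0$, under the promise that one of the two holds (Theorem \ref{th:horn}).
\end{result}

\begin{result}
The same problem is undecidable for $\Levy(\eta)$ (Theorem \ref{th:levy}).
\end{result}

\subsubsection{Consequences}
Section \ref{sec:cons} compares the two theories.

\begin{result}
No enumerable list of moment inequalities describes the sets $\Horn(\mu,\nu)$ or $\Levy(\eta)$. Besides, there is a positive $\cP$-L\'evy process, in one self-adjoint variable, whose eigenvalue distributions are not those of any limit of permutation-invariant matricial L\'evy processes (Theorem \ref{th:cons}).
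\end{result}

The closest earlier result on eigenvalues is that of Collins and Dykema \cite{CD}. They showed that Connes' embedding problem is equivalent to a Horn problem for $a_1\otimes x_1+a_2\otimes x_2$, with matrix coefficients $a_1,a_2$. Without coefficients, finite factors give the same spectra as matrices \cite{BCDLT}. Here there are no coefficients, and the complexity comes from the independence. Undecidability is also known for inequalities between homomorphism densities \cite{HN} and for local statistics of sparse graphs \cite{BCV}. In those results one may test arbitrary subgraphs, whereas we only see the eigenvalues of a sum.

Our notion of positivity is that of C\'ebron, Dahlqvist and Male \cite{CDM}, who proved that traffic independence preserves it. Theorem \ref{th:fock} is a continuous-time relative of their result, in the tradition of \cite{Sch} and \cite[Lecture 13]{NS}. Fock spaces built on combinatorial species appear in \cite{GM}, and an orthogonal basis of trees for Wigner matrices appears in \cite{JP}. The use of Gram matrices of positive matrices to describe strategies goes back to \cite{LP}.

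\subsection{Basic definitions on graphs}\label{sec:basic}

A \emph{graph} is a finite connected directed multigraph, with loops allowed. We write $\bullet$ for the graph without edges and $C_k$ for the directed cycle of length $k$. The graph $\bar T$ is obtained by reversing the edges of $T$, and $T/\pi$ is the quotient of $T$ by a partition $\pi$ of its vertices. For a Hermitian matrix $A$ of size $N$, set $\lambda_A(\bullet)=0$ and otherwise
\[
\lambda_A(T)=\sum_{\phi:V(T)\to\{1,\dots,N\}}\ \prod_{(v,w)\in E(T)}A_{\phi(v)\phi(w)} .
\]
Then $\lambda_A(C_k)=\Tr A^k$ and $\lambda_{A\oplus B}=\lambda_A+\lambda_B$. An irreducible partition $p$ of \cite{Gab} is a graph whose vertices are the blocks of $p$ and whose $i$-th edge joins the blocks of $i$ and $i'$. The $p$-moment of $A$ is $\lambda_A(T)/N$.

All functions $F$ on graphs are assumed to satisfy $F(\bar T)=\overline{F(T)}$. We use the following notions.

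\begin{enumerate}
\item \textbf{Exclusive version.} The function $F^0$ is defined by $F(T)=\sum_\pi F^0(T/\pi)$. Thus $\lambda_A^0$ is the sum over injective maps $\phi$.

\item \textbf{Distributions and generators.} We call $F$ a \emph{distribution} if $F(\bullet)=1$, and a \emph{generator} if $F(\bullet)=0$. Distributions are the deterministic $\cP$-distributions of \cite{Gab}, or the traffic distributions of \cite{Male}.

\item \textbf{Splittings.} A \emph{splitting} of $T$ is a partition of its edges into connected subgraphs, called \emph{pieces}, such that the incidence graph between pieces and vertices is a tree. For a generator $\lambda$, define the distribution $\tau=\exp\lambda$ by
\begin{equation}\label{eq:exp}
\tau^0(T)=\sum_{\text{splittings of }T}\ \prod_{\text{pieces }P}\lambda^0(P).
\end{equation}
This relation is triangular, so every distribution is of this form. By \cite[Proposition 2.1, Lemma 2.1]{Gab}, the numbers $\lambda^0(T)$ are the $\cP$-cumulants of $\tau$. In particular $\exp\lambda\boxplus\exp\lambda'=\exp(\lambda+\lambda')$.

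\item \textbf{L\'evy processes.} Label the edges by real step functions $h_e$ with compact support in $\R_+$, and set $\tilde\lambda(T)=\lambda(|T|)\int\prod_eh_e$, where $|T|$ is the unlabelled graph. The $\cP$-L\'evy process $(x_t)$ with generator $\lambda$ is given by the distribution $\exp\tilde\lambda$, in which the label $h$ stands for $\int h\,dx$. The distribution of $x_t$ is $\exp(t\lambda)$. Its spectral L\'evy measure is $\eta$ if and only if $\lambda(C_k)=\int y^k\,d\eta$ for all $k\ge1$.

\item \textbf{Eulerian graphs.} A graph is \emph{Eulerian} if in-degrees equal out-degrees. Quotients of an Eulerian graph are Eulerian. So are the pieces of its splittings, as one sees by removing extremal pieces one at a time. Hence each eigenvalue moment $\exp(\lambda)(C_k)$ is a polynomial in the values of $\lambda$ on Eulerian graphs.
\end{enumerate}

We denote by $\|\cdot\|_p$ the unnormalized Schatten norms, by $\Delta(A)$ the diagonal part of $A$, and we put $A^\circ=A-\Delta(A)$.

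\begin{lemma}\label{lem:holder}
Let $T$ be Eulerian, with a matrix $M_e$ on each edge. If $\sum_e1/p_e=1$, then $|\sum_\phi\prod_{e=(v,w)}(M_e)_{\phi(v)\phi(w)}|\le\prod_e\|M_e\|_{p_e}$.
\end{lemma}

\begin{proof}
Follow an Euler circuit. A vertex visited $r$ times imposes $r-1$ equalities between indices. Write each of them as $\delta_{ij}=\E[\theta_i\bar\theta_j]$, with a new family of independent uniform phases. The sum becomes $\E\Tr(M_1U_1\cdots M_kU_k)$ with diagonal unitary matrices $U_i$, and H\"older's inequality applies.
\end{proof}

We also use two classical bounds \cite{Bha}. For Hermitian $H,H'$,
\begin{equation}\label{eq:pert}
|\Tr\varphi(H)-\Tr\varphi(H')|\le\min\big(\mathrm{Lip}(\varphi)\,\|H-H'\|_1,\ \mathrm{TV}(\varphi)\operatorname{rank}(H-H')\big),
\end{equation}
where $\mathrm{TV}$ is the total variation. By the Hoffman--Wielandt inequality applied to $H$ and $\Delta(H)$, there is a diagonal matrix $\hat H$ with the same eigenvalues as $H$ such that
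\begin{equation}\label{eq:hw}
\|H-\hat H\|_2\le2\|H^\circ\|_2 .
\end{equation}

\section{Positive $\cP$-L\'evy processes and their Fock space}\label{sec:fock}

\subsection{Positivity}

An \emph{$n$-rooted graph} is a graph with $n\ge1$ distinct numbered vertices. A \emph{matching} $\sigma$ between two $n$-rooted graphs $G$ and $H$ is a bijection from a subset of $V(G)$ onto a subset of $V(H)$ which sends each root to the root with the same number. Let $\bar G\cup_\sigma H$ be the graph obtained by identifying matched vertices. Extend sesquilinearly the formula
\begin{equation}\label{eq:form}
\langle G,H\rangle_F=\sum_\sigma F^0(\bar G\cup_\sigma H).
\end{equation}

\begin{definition}
A distribution is \emph{positive} if the forms \eqref{eq:form} are positive semidefinite for all $n$. A generator is \emph{conditionally positive} if they are positive semidefinite on the span of the rooted graphs which have at least one edge.
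\end{definition}

The generator $\lambda_A$ is conditionally positive. Indeed $\langle G,H\rangle_{\lambda_A}=\sum_{\mathbf i}\overline{G_{\mathbf i}(A)}H_{\mathbf i}(A)$, where $G_{\mathbf i}(A)$ is the sum over the injective maps which send the roots to the tuple $\mathbf i$.

In \cite{CDM} the roots may coincide, and positivity is required of the form $\tau(\bar G\cdot H)$ obtained by gluing the roots only. The unitriangular map $G\mapsto\sum_\pi G/\pi$ turns this form into the orthogonal sum, over the partitions of the roots, of the forms \eqref{eq:form}. The two definitions therefore agree.

\subsection{The Fock space}

Let $\lambda$ be conditionally positive. Let $\cH_k$ be the Hilbert space obtained from the $k$-rooted graphs with at least one edge and the form $\langle\cdot,\cdot\rangle_\lambda$. Put $\mathcal K_k=L^2(\R_+,\cH_k)$. Renumbering the roots is unitary, so that $\mathcal K[Z]$ makes sense for any non-empty finite set $Z$ of roots. A labelled $k$-rooted graph $P$ defines the vector $[P]=(\prod_eh_e)\otimes|P|\in\mathcal K_k$, and $\langle P,P'\rangle_{\tilde\lambda}=\langle[P],[P']\rangle$.

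\begin{definition}
An \emph{$n$-skeleton} is a finite bipartite tree, whose nodes are called \emph{sites} and \emph{blocks}. It has $n$ distinct numbered sites, and every other site has degree at least $2$. For a skeleton $S$, let $\mathcal K(S)=\bigotimes_B\mathcal K[\partial B]$, where $B$ ranges over the blocks and $\partial B$ is the set of neighbours of $B$. The Fock space $\cF_n$ is the separated completion of $\bigoplus_S\mathcal K(S)$ for the form
\[
\langle\xi,\xi'\rangle=\sum_{\psi:S\simeq S'}\langle\psi\xi,\xi'\rangle,\qquad\xi\in\mathcal K(S),\ \xi'\in\mathcal K(S').
\]
\end{definition}

This form is positive, since the sum over the automorphisms of $S$ is a multiple of an orthogonal projection. The skeleton without blocks gives the vacuum $\Omega\in\cF_1$. Cutting a skeleton at its root shows that
\[
\cF_1=\Gamma\Big(\bigoplus_{k\ge0}\big(\mathcal K_{1+k}\otimes(\cF_1\ominus\mathbb C\Omega)^{\otimes k}\big)^{\mathfrak S_k}\Big),
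\]
where $\Gamma$ denotes the symmetric Fock space.

A \emph{frame} of a labelled $n$-rooted graph $G$ is a splitting of $G$ together with a set of \emph{active} pieces, such that the union of the active pieces and of the roots is connected. A frame has a skeleton. Its blocks are the active pieces, and its sites are the roots and the vertices lying in at least two active pieces. We root each active piece at the sites which it contains, and define
\[
\mathsf w(G)=\sum_{\text{frames of }G}\ \prod_{P\text{ inactive}}\tilde\lambda^0(P)\ \bigotimes_{P\text{ active}}[P]\ \in\cF_n .
\]

\begin{theorem}\label{th:fock}
Let $\lambda$ be conditionally positive and let $\tau=\exp\tilde\lambda$. For all labelled $n$-rooted graphs $G$ and $H$,
\[
\langle G,H\rangle_\tau=\langle\mathsf w(G),\mathsf w(H)\rangle .
\]
In particular $\tau$ is positive. Moreover, the vectors $\mathsf w(G)$ span a dense subspace of $\cF_n$.
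\end{theorem}

\begin{proof}
By \eqref{eq:exp} and \eqref{eq:form}, the left-hand side is a sum over a matching $\sigma$ and a splitting of $U=\bar G\cup_\sigma H$. The right-hand side is a sum over a frame of $G$, a frame of $H$, an isomorphism of their skeletons, and a matching between each active piece of $G$ and its image. We construct a weight-preserving bijection between the two index sets.

Fix $\sigma$ and a splitting of $U$, with incidence tree $\mathbb T$. A simple path of $U$ between two vertices of a piece $P$ stays in $P$, since an excursion outside $P$ would create a cycle in $\mathbb T$. Let $K$ be $\bar G$ or $H$. Since $K$ is connected, its vertices and the pieces containing one of its edges form a subtree $\mathbb T_K$. For each such piece, $P\cap K$ is connected and has vertex set $V(P)\cap V(K)$. These intersections thus form a splitting of $K$.

The intersection $\mathbb T'=\mathbb T_{\bar G}\cap\mathbb T_H$ is a subtree. Its nodes are the matched vertices, which include the roots, and the pieces having edges on both sides. Declare these pieces active. This gives a frame of $G$ and a frame of $H$. A vertex lying in two active pieces is on the path of $\mathbb T$ between them, so it belongs to $\mathbb T'$. Both skeletons are therefore equal to $\mathbb T'$ with its non-root leaf vertices removed, and this gives the isomorphism. Every matched vertex which is not a site lies in exactly one active piece. Hence $\sigma$ decomposes into matchings between the two halves of the active pieces.

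Conversely, start from two frames, an isomorphism of skeletons and matchings of the active pieces. Together with the identification of the roots, these matchings define a matching $\sigma$. Merge the corresponding active pieces and keep the inactive ones. The new incidence graph is obtained by gluing two trees along a common subtree, so it is a tree. The two constructions are mutually inverse. They preserve the weights because $\tilde\lambda^0(\bar P)=\overline{\tilde\lambda^0(P)}$.

We prove density by induction on the number of blocks of a skeleton $S$. Choose disjoint bounded intervals $I_B$ and unlabelled rooted graphs $P_B$, one for each block. The tensors $\xi=\bigotimes_B(1_{I_B}\otimes P_B)$ obtained in this way are total in $\mathcal K(S)$. Glue the graphs $P_B$ along $S$ and cut each $I_B$ into $m$ equal intervals. Label all the edges of $P_B$ by the indicator of one of these intervals, and let $G_m$ be the sum over all such choices.

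In $\mathsf w(G_m)$, a piece with edges in two different $P_B$ contributes zero. The frames which leave every $P_B$ whole give $\xi$, plus a vector independent of $m$ which involves skeletons with fewer blocks. Consider now a frame which cuts $P_B$ into $a$ active and $a'$ inactive pieces. After summation over the $m$ intervals, $P_B$ contributes to the norm a factor $O(m^{(1-a)/2-a'})$ if $a\ge1$, and $O(m^{1-a'})$ if $a=0$. This factor is bounded, and it tends to zero when $a+a'\ge2$. So $\xi$ lies in the closed span of the vectors $\mathsf w(G)$.
\end{proof}

\begin{remark}
The graphs with two possibly equal roots thus complete to $\cF_1\oplus\cF_2$. Attaching an edge labelled $h$ at the first root, and moving this root to the free end, is a symmetric operation for the gluing form. It therefore defines a symmetric operator $x(h)$ on a dense invariant subspace. The vacuum moments of these operators are those of the process.

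For diagonal processes, $\cH_k=0$ when $k\geq2$, and $\cF_1=\Gamma(\mathcal K_1)$ is the usual symmetric Fock space. In general, the skeletons which are paths between the two roots give, with the vacuum, the full Fock space over $\mathcal K_2$.
\end{remark}

\subsection{Infinite divisibility}

\begin{theorem}\label{th:schoenberg}
For a distribution $\tau=\exp\lambda$, the following assertions are equivalent:
\begin{enumerate}
\item for every $k$, there is a positive distribution $\tau_k$ with $\tau=\tau_k^{\boxplus k}$;
\item $\tau=\lim_j\tau_j^{\boxplus k_j}$ for some positive distributions $\tau_j$ and integers $k_j\to\infty$;
\item $\lambda$ is conditionally positive;
\item $\tau$ is the distribution at time $1$ of a positive $\cP$-L\'evy process.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are clear, and $(3)\Rightarrow(4)$ is Theorem \ref{th:fock}. Assume (2) and write $\tau_j=\exp\lambda_j$. Since \eqref{eq:exp} is triangular, $k_j\lambda_j\to\lambda$. The splittings with at least two pieces then contribute $O(k_j^{-2})$ to $\tau^0_j(T)$. Hence $k_j\tau_j^0(T)\to\lambda^0(T)$ for $T\ne\bullet$, and the positivity of $\tau_j$ gives (3).
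\end{proof}

Both proofs apply without change to several variables, by giving each edge an additional label.

\section{Matricial models}\label{sec:models}

Let $\mathcal C$ be the closure, for pointwise convergence, of the set of generators $c\lambda_A$, where $c>0$ and $A$ is Hermitian of any size. Taking direct sums shows that $\mathcal C$ is a convex cone.

Given $c$ and $A$, consider the compound Poisson process of size $N$ which jumps at rate $cN$. Each jump is a copy of $A$ placed on a uniformly chosen tuple of distinct indices. We call it the \emph{block model} of $(c,A)$.

\begin{proposition}\label{prop:cone}
The $\cP$-L\'evy process with generator $\lambda$ is a limit of permutation-invariant Hermitian L\'evy processes, with the asymptotic factorization property, if and only if $\lambda\in\mathcal C$.
\end{proposition}

\begin{proof}
Suppose that it is such a limit. Away from $\bullet$, the function $\exp(t\lambda)$ is a limit of averages of functions $\lambda_A/N$, so it lies in $\mathcal C$. Dividing by $t$ and letting $t\to0$ gives $\lambda\in\mathcal C$.

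Conversely, consider the block model of $(c,A)$. On a partition whose components are the graphs $T_1,\dots,T_r$, the moment of $\frac d{dt}\E[X_t^{\otimes k}]$ at $t=0$ equals $cN^{1-r}\prod_i\lambda_A(T_i)$. If $\lambda=\lim c_j\lambda_{A_j}$, let $j$ tend to infinity slowly enough with $N$. These moments then tend to $\lambda(T_1)$ for $r=1$, and to $0$ for $r\geq2$. By \cite[Theorem 6.1, Remarks 6.1 and 6.2]{Gab}, this implies convergence and factorization, with limiting generator $\lambda$.
\end{proof}

From now on, we conjugate each jump of the block model by an independent diagonal matrix of uniform phases. This leaves $\lambda^0$ unchanged on Eulerian graphs and makes it vanish on the others. In particular it does not change the limiting eigenvalue moments. Let $X(c,A)$ be the value of this process at time $1$.

\begin{lemma}\label{lem:block}
We have $\E\tr e^{\pm X(c,A)}\le\exp\big(c\Tr(e^{\pm A}-1)\big)$. The mean eigenvalue distribution of $X(c,A)$ converges, weakly and in moments, to a measure $\mu_{c,A}$ which is determined by its moments. If $A'$ has the same size as $A$, then
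\[
\Big|\int\varphi\,d\mu_{c,A}-\int\varphi\,d\mu_{c,A'}\Big|\le\mathrm{Lip}(\varphi)\,c\,\|A-A'\|_1 .
\]
\end{lemma}

\begin{proof}
For a jump $Z$, the matrix $\E e^{\pm Z}$ is the scalar $1+\frac1N\Tr(e^{\pm A}-1)$. The first bound follows by applying the Golden--Thompson inequality to each jump in turn. It implies that the limiting moments determine a measure. For the last assertion, use the same indices and phases in both models and apply \eqref{eq:pert}.
\end{proof}

Let $\eta$ have rational weights. We call $(c,A)$ an \emph{$\eta$-pair} if $c\sum_y\delta_y=\eta$, where $y$ ranges over the non-zero eigenvalues of $A$, counted with multiplicity.

\begin{lemma}\label{lem:pairs}
The measures $\mu_{c,A}$ of the $\eta$-pairs belong to $\Levy(\eta)$, and they are dense in it for the convergence of moments.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition \ref{prop:cone}. Let $\lambda=\lim c_j\lambda_{A_j}$, with rational $c_j$, have spectral L\'evy measure $\eta$. Let $\hat y$ be a point of $\{0\}\cup\operatorname{supp}\eta$ nearest to $y$, and let $p$ be the monic polynomial with these roots. For $k\ge2$,
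\[
|y-\hat y|^k\le C_k\,p(y)^2(1+y^2)^k .
\]
The right-hand side is a polynomial without constant term whose $\eta$-integral is zero. Round the eigenvalues of $A_j$ in this way, and call the result $A'_j$. Then $c_j\|A_j-A_j'\|_k^k\to0$, while $c_j\|A_j\|_k^k$ is bounded. By Lemma \ref{lem:holder}, $c_j\lambda_{A_j'}(T)\to\lambda(T)$ for every Eulerian $T$ with at least two edges.

The pair $(c_j,A'_j)$ is an $\eta_j$-pair for some $\eta_j$ carried by $\operatorname{supp}\eta$. The moments of order at least $2$ of $\eta_j$ converge to those of $\eta$. Hence $\eta_j\to\eta$, and the convergence also holds for $T=C_1$. Finally, choose rational numbers $u_j\to1$ with $u_j\eta_j\le\eta$. Replace $c_j$ by $u_jc_j$, and add diagonal entries which account for $\eta-u_j\eta_j$. After taking direct sums of copies to clear denominators, we obtain $\eta$-pairs with the same limit on Eulerian graphs.
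\end{proof}

\section{Encoding a game in a density of states}\label{sec:anderson}

\subsection{The observables}

A \emph{probe} is a finitely supported positive measure $\sigma$ on $[-1,1]$ of mass at most $1$. Let $A$ be Hermitian. Independently for each index, we keep it and give it the potential $y$ with probability $\sigma(\{y\})$, and we delete it with probability $1-\sigma(\R)$. Let $Q$ be the projection on the kept indices, and let $V=QV$ be the diagonal matrix of the potentials. For $k\ge1$, set
\[
M_k(A,\sigma)=\E\Tr\big[(QAQ+V)^k-V^k\big].
\]
Expanding over closed walks shows that $M_k(\cdot,\sigma)$ is a linear combination of functions $A\mapsto\lambda_A(T)$, where $T$ is Eulerian and has between $1$ and $k$ edges. The coefficients are polynomials in the atoms and weights of $\sigma$, of degree at most $k$ in the weights.

Let $\cW$ be the rational span of the functions $M_k(\cdot,\sigma)$, where $\sigma$ has rational atoms and weights. Its elements are additive for direct sums and vanish on zero matrices. It contains $\Tr A^2=M_2(A,\delta_0)$. Each time we show that a function is in $\cW$, the proof finds its expression by finite linear algebra.

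Consider, for indeterminates $\zeta_1,\dots,\zeta_N$, the formal series
\[
-\log\det\big(1-\operatorname{diag}(\zeta)A\big)=\sum_{I\ne\emptyset}F_I ,
\]
where $F_I$ collects the monomials which involve exactly the variables $(\zeta_i)_{i\in I}$. For $p\ge1$, let $F_p(\xi_1,\dots,\xi_p)$ be the sum, over the tuples of distinct indices $(i_1,\dots,i_p)$, of $F_{\{i_1,\dots,i_p\}}$ evaluated at $\zeta_{i_v}=\xi_v$. This is a symmetric series whose coefficients are functions of $A$.

\begin{lemma}\label{lem:coeff}
Every coefficient of $F_p$ belongs to $\cW$. In particular $\Tr\Delta(A)^j\in\cW$ for all $j\geq1$.
\end{lemma}

\begin{proof}
We have $\det(z-V-QAQ)=\det(z-V)\det(1-Q(z-V)^{-1}A)$. Taking logarithms and expectations gives, as series in $1/z$,
\[
\sum_{k\ge1}\frac{M_k(A,\sigma)}{kz^k}=\sum_{p\geq1}\frac1{p!}\int F_p\Big(\frac1{z-y_1},\dots,\frac1{z-y_p}\Big)\,\sigma(dy_1)\cdots\sigma(dy_p).
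\]
Take $\sigma=\sum_vu_v\delta_{y_v}$. By polynomial interpolation, first in $u$ and then in $y$, each coefficient of the series $F_p(\frac1{z-y_1},\dots,\frac1{z-y_p})$ in the variables $1/z,y_1,\dots,y_p$ belongs to $\cW$.

Write $F_p=\sum_{\mathbf m}w_{\mathbf m}\xi^{\mathbf m}$, where all $m_v\geq1$. The coefficient of $y^{\mathbf s}z^{-\ell-|\mathbf s|}$ is
\[
\sum_{|\mathbf m|=\ell}w_{\mathbf m}\prod_{v=1}^p\binom{m_v+s_v-1}{m_v-1}.
\]
As functions of $\mathbf s\in\mathbb N^p$, these products are linearly independent, since the $v$-th factor is a polynomial of degree $m_v-1$ in $s_v$. Hence each $w_{\mathbf m}$ is in $\cW$. The last assertion follows from $F_1(\xi)=-\sum_i\log(1-\xi A_{ii})$.
\end{proof}

\subsection{Recovering the blocks of a matrix}

If the diagonal of $A$ takes finitely many values, it sorts the indices into types. The next lemma shows that $\cW$ can tell these types apart.

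\begin{lemma}\label{lem:types}
Let $\Sigma$ be a finite set of rational numbers and let $(s_d)_{d\in\Sigma}$ be indeterminates. For $A$ with diagonal entries in $\Sigma$, put $S=\operatorname{diag}(s_{A_{ii}})$. For $\ell\ge2$, each coefficient of the polynomial $\Tr(SA^\circ)^\ell$ coincides on these matrices with an element of $\cW$.
\end{lemma}

\begin{proof}
Put $t_d(\xi)=\xi/(1-d\xi)$. We have
\[
1-\operatorname{diag}(\zeta)A=\big(1-\operatorname{diag}(\zeta)\Delta(A)\big)\big(1-\operatorname{diag}(t_{A_{ii}}(\zeta_i))A^\circ\big).
\]
For $p\ge2$, it follows that
\begin{equation}\label{eq:omega}
F_p=\sum_{\mathbf d\in\Sigma^p}\ \sum_{r_1,\dots,r_p\ge1}\omega(\mathbf d,\mathbf r)\prod_{v=1}^pt_{d_v}(\xi_v)^{r_v}.
\end{equation}
Here $|\mathbf r|\,\omega(\mathbf d,\mathbf r)$ is the sum of the $A^\circ$-weights of the closed walks which visit $i_v$ exactly $r_v$ times and no other index, over all tuples of distinct indices with $A_{i_vi_v}=d_v$. Since
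\[
\Tr(SA^\circ)^\ell=\ell\sum_{p\ge2}\frac1{p!}\sum_{\mathbf d}\sum_{|\mathbf r|=\ell}\omega(\mathbf d,\mathbf r)\prod_vs_{d_v}^{r_v},
\]
it suffices to express each $\omega(\mathbf d,\mathbf r)$ through finitely many coefficients of $F_p$.

The series $t_d^{\,r}=(1/\xi-d)^{-r}$ are linearly independent. We can thus prescribe any finite number of the values $\Lambda(t_d^{\,r})$, for a rational linear form $\Lambda$ which only reads the coefficients up to some degree $\deg\Lambda$. Such a form vanishes on $t_d^{\,r}$ when $r>\deg\Lambda$.

Fix $(\mathbf d,\mathbf r)$. Choose $\Lambda_p,\Lambda_{p-1},\dots,\Lambda_1$, in this order, so that $\Lambda_v(t_{d_v}^{r_v})=1$ and $\Lambda_v(t_{d'}^{\,r'})=0$ for all other pairs $(d',r')$ with
\[
r'\le\sum_{u<v}r_u+\sum_{u>v}\deg\Lambda_u .
\]
Apply $\Lambda_1\otimes\dots\otimes\Lambda_p$ to \eqref{eq:omega}, and let $(\mathbf d',\mathbf r')$ be a term which survives. Then $r'_u\le\deg\Lambda_u$ for all $u$. Since $A^\circ$ has zero diagonal, a walk of non-zero weight never stays at the same index, and so $r_v'\le\sum_{u\ne v}r_u'$ for all $v$. By induction on $v=1,\dots,p$, these two inequalities force $(d_v',r_v')=(d_v,r_v)$. The result is therefore $\omega(\mathbf d,\mathbf r)$, and Lemma \ref{lem:coeff} concludes.
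\end{proof}

\subsection{An undecidable inequality}

\begin{proposition}\label{prop:psi}
There is an algorithm which associates with each Turing machine an element $\Psi\in\cW$ with the following properties.
\begin{enumerate}
\item If the machine halts, there is a Hermitian matrix $A_\star$ with $A_\star^2=1$, $\Tr A_\star=0$ and $\Psi(A_\star)=\Tr A_\star^2$.
\item If it does not halt, $\Psi(A)\le0$ for every Hermitian $A$ with $\|A\|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\mathcal X,\mathcal Y,\gamma$ from Theorem \ref{th:mip} and put $m=|\mathcal X|$. Choose distinct rational numbers $d_*$ and $d_\alpha$ in $(0,\frac12]$, for $\alpha\in\mathcal X\times\mathcal Y$, and let $\Sigma=\{0,\pm d_*,\pm d_\alpha\}$. In this proof, $C$ and $K_i$ denote constants which can be computed from these data.

\emph{Step 1: the functional.} Suppose that the diagonal entries of $A$ lie in $\Sigma$ and that $X=A^\circ$ has norm at most $2$. Let $e_*$ and $e_\alpha$ be the projections on the indices where $A_{ii}=d_*$ and $A_{ii}=d_\alpha$. Put
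\[
n=\Tr e_*,\qquad Z=e_*Xe_*,\qquad E_\alpha=4m^2\,e_*Xe_\alpha Xe_*,\qquad R_x=\sum_aE_{(x,a)} .
\]
The $E_\alpha$ are positive matrices on the range of $e_*$, of norm at most $C$. Consider
\[
\Phi_0=\sum_{\alpha,\beta}\gamma_{\alpha\beta}\Tr(E_\alpha E_\beta)-K_1\sum_x\|R_x-e_*\|_2^2 .
\]
Let $B_x=\max(R_x,1)^{-1/2}$, on the range of $e_*$. The matrices $F_{(x,a)}=B_xE_{(x,a)}B_x$ form a strategy, and $\|F_{(x,a)}-E_{(x,a)}\|_2\le C\|R_x-e_*\|_2$. If the machine does not halt, we get
\[
\sum\gamma_{\alpha\beta}\Tr(E_\alpha E_\beta)\le\frac n2+C\sqrt n\,\max_x\|R_x-e_*\|_2 .
\]
For $K_1$ large enough, this gives $\Phi_0\le\frac9{16}n$.

\emph{Step 2: moving into $\cW$.} The functional $\Phi_0$ is a linear combination of $n$, $\Tr E_\alpha$ and $\Tr(E_\alpha E_\beta)$. The number $n$ is the trace of a polynomial in $\Delta(A)$ without constant term. Up to constant factors, $\|Z\|_2^2$ and $\Tr E_\alpha$ are the coefficients of $s_{d_*}^2$ and $s_{d_*}s_{d_\alpha}$ in $\Tr(SX)^2$.

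Now consider the coefficient of $s_{d_*}^2s_{d_\alpha}s_{d_\beta}$ in $\Tr(SX)^4$. The words in which the two projections $e_*$ are opposite give a non-zero multiple of $\Tr(E_\alpha E_\beta)$. The other words contain the factor $Z$, and are bounded by $C\|Z\|_1\le C\sqrt n\|Z\|_2$.

Replace each $\Tr(E_\alpha E_\beta)$ in $\Phi_0$ by the corresponding multiple of this coefficient, and subtract $K_2\|Z\|_2^2+\frac58n$ with $K_2$ large. By Lemmas \ref{lem:coeff} and \ref{lem:types}, the result coincides with an element $\Phi\in\cW$. For the matrices of Step 1, we have $\Phi=\Phi_0-\frac58n$ when $Z=0$, and $\Phi\le0$ if the machine does not halt.

On $\Sigma$, the function $y\mapsto y$ agrees with a polynomial divisible by $y^2$. Using this to rewrite $\Tr A=\Tr\Delta(A)$, we may assume that $\Phi$ only involves graphs with at least two edges.

\emph{Step 3: the halting case.} Let $(\Pi_\alpha)$ be a perfect strategy of projections, of size $n$. Let $A_1$ be the matrix with $n\times n$ blocks indexed by $\{*\}\cup(\mathcal X\times\mathcal Y)$, defined as follows. Its diagonal blocks are the scalars $d_*$ and $d_\alpha$. Its blocks $(*,\alpha)$ and $(\alpha,*)$ equal $\Pi_\alpha/(2m)$, and its other blocks vanish. Then $\|A_1\|\le\frac12+\frac{\sqrt m}{2m}\le1$. The matrix
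\[
A_\star=\begin{pmatrix}A_1&\sqrt{1-A_1^2}\\ \sqrt{1-A_1^2}&-A_1\end{pmatrix}
\]
has square $1$, trace $0$ and diagonal in $\Sigma$. For this matrix $Z=0$ and $E_\alpha=\Pi_\alpha$. Hence
\[
\Phi(A_\star)=\tfrac38n=2\delta\Tr A_\star^2,\qquad\text{where }\ \delta=\frac3{32(1+|\mathcal X||\mathcal Y|)} .
\]

\emph{Step 4: arbitrary diagonals.} By Lemma \ref{lem:coeff}, the function $\phi(A)=\sum_i\prod_{d\in\Sigma}(A_{ii}-d)^2$ is in $\cW$. Let $\|A\|\le1$, and let $A'$ be obtained by rounding each diagonal entry to a nearest point of $\Sigma$. Step 1 applies to $A'$. Moreover $\|A'\|\le3$ and $\|A-A'\|_2^2\le C\phi(A)$, and $\|A'\|_2\le2\|A\|_2$ because $0\in\Sigma$. Lemma \ref{lem:holder} with exponents $(2,2,\infty,\dots,\infty)$ gives
\[
|\Phi(A)-\Phi(A')|\le C\|A\|_2\|A-A'\|_2\le\delta\Tr A^2+K_3\phi(A).
\]
The function $\Psi(A)=\delta^{-1}\big(\Phi(A)-\delta\Tr A^2-K_3\phi(A)\big)$ has both required properties.
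\end{proof}

\subsection{Using a single potential}\label{sec:single}

The function $\Psi$ involves several probes. We now place them at widely separated energies, so that a single potential tests all of them.

Fix $s\in\{1,1/e\}$. The function $u\mapsto M_k(A,u\sigma)$ is a polynomial, so its value at $1$ can be interpolated from its values at small rational multiples of $s$. Adding a term with coefficient zero if necessary, we can write
\[
\Psi=\sum_{j=1}^Ja_j\,M_{k_j}(\cdot,s\sigma_j),\qquad\sum_{j=1}^J\sigma_j(\R)=1,
\]
with rational probes $\sigma_j$ and computable real numbers $a_j$. Let $k=\max k_j$.

Let $R\ge1$ and $b\ge10(R+2)$ be integers, and put $y_j=(J+j)b$. Let $\nu_b$ be the sum of the translates of the $\sigma_j$ by the $y_j$. It is a probability measure carried by $[b,\infty)$. Let $\chi$ be the piecewise linear function equal to $1$ on $[-R-1,R+1]$ and to $0$ outside $[-R-2,R+2]$, and set
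\[
\varphi(y)=\sum_{j=1}^Ja_j\,(y-y_j)^{k_j}\chi(y-y_j).
\]
From now on, $C$ denotes computable constants which depend only on this expression of $\Psi$, and $C_R$ those which also depend on $R$. They do not depend on $b$. The supremum, the Lipschitz constant and the total variation of $\varphi$ are at most $CR^k$.

\begin{lemma}\label{lem:probe}
Let $D$ be a diagonal matrix of size $N$ with independent identically distributed entries. Suppose that, for each $j$, their law restricted to $(y_j-b/2,y_j+b/2)$ is the translate of $s\sigma_j$ by $y_j$. Then every Hermitian $Y$ with $\|Y\|\le R$ satisfies
\[
\big|\E\Tr[\varphi(Y+D)-\varphi(D)]-\Psi(Y)\big|\le C_RN/b .
\]
\end{lemma}

\begin{proof}
We treat each term of $\varphi$ by the usual Schrieffer--Wolff rotation. Fix $j$, and let $Q$ be the projection on the indices whose potential lies in the $j$-th interval. Put $V=Q(D-y_j)$, $H=(1-Q)(D-y_j)$ and $W=Y+V$. Let $H^{-1}$ be the inverse of $H$ on the range of $1-Q$, extended by zero. Its norm is at most $2/b$.

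The matrix $S=H^{-1}WQ-QWH^{-1}$ is skew-Hermitian and has norm $O(R/b)$. It satisfies $[S,H]=-QW(1-Q)-(1-Q)WQ$. Since
\[
e^SHe^{-S}-H=\int_0^1e^{uS}[S,H]e^{-uS}\,du,
\]
we obtain, in operator norm,
\[
e^S(Y+D-y_j)e^{-S}=(QYQ+V)+\big(H+(1-Q)Y(1-Q)\big)+O(R^2/b).
\]
The first block has norm at most $R+1$. On the range of $1-Q$, the spectrum of the second block avoids the support of $\chi$. By \eqref{eq:pert}, the $j$-th term of $\Tr\varphi(Y+D)$ is therefore $a_j\Tr(QYQ+V)^{k_j}$, up to $C_RN/b$. The $j$-th term of $\Tr\varphi(D)$ is $a_j\Tr V^{k_j}$. It remains to take expectations.
\end{proof}

\section{Sums of two independent matrices}\label{sec:horn}

In $\Horn(\mu,\nu)$, only the eigenvalues of $B_N$ are prescribed. To apply Lemma \ref{lem:probe} we must force $B_N$ to be almost diagonal, and the fourth moment does this. Write $\mathrm{Var}(A)=\tr A^2-(\tr A)^2$. The following computation is a form of the criterion for non-freeness in \cite{Male,Gab}.

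\begin{lemma}\label{lem:four}
Let $A$ and $B$ be Hermitian of size $N$ and of bounded norm, with eigenvalue distributions $\mu_A$ and $\mu_B$. Then
\[
\int y^4\,d(\mu_A*\mu_B)-\E\tr(A+PBP^*)^4=2\big[\mathrm{Var}(A)\mathrm{Var}(B)-\mathrm{Var}(\Delta(A))\mathrm{Var}(\Delta(B))\big]+O(1/N).
\]
\end{lemma}

\begin{proof}
Put $B'=PBP^*$. The matrix $\E B'^j$ is the scalar $\tr B^j$, up to a matrix of bounded trace norm. Hence $\E\tr(A^iB'^j)=\tr A^i\tr B^j+O(1/N)$. In particular the first three moments agree with those of $\mu_A*\mu_B$ up to $O(1/N)$, and we may assume that $A$ and $B$ have trace zero. It remains to show that $\E\tr(AB'AB')=\tr\Delta(A)^2\,\tr\Delta(B)^2+O(1/N)$.

Sum over the partition $\pi$ formed by the equalities between the four indices. The corresponding term is the product of two injective sums, one for the two $A$-edges and one for the two $B$-edges, divided by $N\cdot N(N-1)\cdots(N-|\pi|+1)$. An injective sum over two edges which form $r$ components is $O(N^r)$.

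If $|\pi|=4$, the term is $O(1/N)$. If $|\pi|=3$, at most one of the two pairs of edges is disconnected, and the term is $O(1/N)$ again. If $|\pi|=2$, a disconnected pair consists of two loops. Its injective sum is then $(\Tr A)^2-\Tr\Delta(A)^2=O(N)$, or the same with $B$, so this term is also $O(1/N)$. The partition with one block gives the main term.
\end{proof}

\begin{theorem}\label{th:horn}
There is an algorithm which associates with each Turing machine a polynomial $f\in\mathbb Q[y]$ and two probability measures $\mu,\nu$ with finitely many rational atoms and weights, such that:
\begin{enumerate}
\item if the machine halts, $\int f\,d\rho\ge1$ for some $\rho\in\Horn(\mu,\nu)$;
\item if it does not halt, $\int f\,d\rho\le0$ for all $\rho\in\Horn(\mu,\nu)$.
\end{enumerate}
The measure $\mu$ has three atoms.
\end{theorem}

\begin{proof}
We use Section \ref{sec:single} with $s=1$ and $R=1$. For an integer $L\ge8$, let
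\[
\nu=\nu_b,\qquad\mu=\Big(1-\frac1L\Big)\frac{\delta_{-1}+\delta_1}2+\frac1L\delta_L .
\]
The atom at $L$ has a small mass, but it makes the variance $v_\mu=L-1/L$ of $\mu$ large. Let $v_\nu$ be the variance of $\nu$, and define
\[
I(\rho)=\int\varphi\,d(\rho-\nu),\qquad\dd(\rho)=\frac12\int y^4\,d(\mu*\nu-\rho).
\]

Let $\rho\in\Horn(\mu,\nu)$ be the limit obtained from $A=A_N$ and $B=B_N$. Round their eigenvalues to the nearest atoms of $\mu$ and $\nu$. This adds matrices of norm $o(1)$ and matrices of rank $o(N)$, so it does not change $\rho$. We pass to a subsequence along which the bounded quantities below converge.

We have $\mathrm{Var}(\Delta(A))=\mathrm{Var}(A)-\tr(A^\circ)^2$, and likewise for $B$. Lemma \ref{lem:four} therefore gives
\begin{equation}\label{eq:deficit}
\dd(\rho)\ge v_\mu\lim\tr(B^\circ)^2,\qquad\text{and}\qquad\dd(\rho)=v_\nu\lim\tr(A^\circ)^2\ \text{ if $B$ is diagonal.}
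\end{equation}

Let $A_0$ be obtained from $A$ by replacing the eigenvalue $L$ by $0$. We make three substitutions in $\E\tr\varphi(A+PBP^*)$, and bound their costs by \eqref{eq:pert}.
\begin{itemize}
\item We replace $A$ by $A_0$. The difference has rank $N/L+o(N)$, so the cost is at most $C/L+o(1)$.
\item We replace $B$ by the diagonal matrix $\hat B$ of \eqref{eq:hw}. By \eqref{eq:deficit}, the cost is at most $C\sqrt{\dd(\rho)/L}+o(1)$.
\item We replace $P\hat BP^*$ by a diagonal matrix $D$ with independent entries of law $\nu$. The two can be coupled so that they differ in $o(N)$ entries on average, so the cost is $o(1)$.
\end{itemize}
Lemma \ref{lem:probe} now yields
\begin{equation}\label{eq:hornest}
\Big|I(\rho)-\lim\frac{\Psi(A_0)}N\Big|\le\frac Cb+\frac CL+C\sqrt{\dd(\rho)/L},
\end{equation}
and the last term is absent if $B$ is diagonal.

Choose $b$ such that $C/b\le1/16$. This fixes $\nu$ and the number $\theta=1/(8+8v_\nu)$. Then choose $L$ such that $C/L+C^2/(4\theta L)\le1/16$.

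If the machine does not halt, then $\Psi(A_0)\le0$. Since $C\sqrt{\dd/L}\le\theta\dd+C^2/(4\theta L)$, the estimate \eqref{eq:hornest} gives $I(\rho)-\theta\dd(\rho)\le\frac18$ for every $\rho\in\Horn(\mu,\nu)$.

If it halts, take $B$ diagonal. Let $A$ be the direct sum of copies of $A_\star$ and of a scalar block $L$ of size $N/L+O(1)$. Then $\Psi(A_0)/N\to1-1/L$, and $\dd(\rho)\le v_\nu$ by \eqref{eq:deficit}. Any limit point $\rho$ thus satisfies $I(\rho)-\theta\dd(\rho)\ge\frac58$.

Finally, $I(\rho)-\theta\dd(\rho)=\int f_0\,d\rho$ for an explicit Lipschitz function $f_0$ on the interval $[-2,L+y_J+1]$, which carries every $\rho$. Find a rational polynomial $f_1$ within $1/16$ of $f_0$ on this interval, and take $f=\frac83(f_1-\frac3{16})$.
\end{proof}

\begin{remark}
The theorem also holds for uniform signed permutations. Indeed, conjugating $A$ by signs changes neither its eigenvalues nor its diagonal, and the signs have no effect when $B$ is diagonal. For the unitary and orthogonal groups, on the other hand, the only limit is $\mu\boxplus\nu$.
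\end{remark}

\section{L\'evy processes}\label{sec:levy}

For a L\'evy process, the matrix to be tested and the potential are two parts of the same generator. We will separate them with the fourth and fifth moments.

\begin{theorem}\label{th:levy}
There is an algorithm which associates with each Turing machine a polynomial $f\in\mathbb Q[y]$ and a measure $\eta$ on $\R\setminus\{0\}$ with finitely many rational atoms and weights, such that:
\begin{enumerate}
\item if the machine halts, $\int f\,d\rho\ge1$ for some $\rho\in\Levy(\eta)$;
\item if it does not halt, $\int f\,d\rho\le0$ for all $\rho\in\Levy(\eta)$.
\end{enumerate}
\end{theorem}

We use Section \ref{sec:single} with $s=1/e$. For a rational number $\varepsilon\in(0,1)$, set
\[
\eta=\varepsilon\,\frac{\delta_{-1}+\delta_1}2+\nu_b,\qquad\kappa_i=\int y^i\,d\eta .
\]
Note that $\kappa_2\ge(y_1-1)^2\ge\max(b^2,y_J+1)$ and that $0<\kappa_3\le(y_J+1)\kappa_2\le\kappa_2^2$. The constants $C$ and $C_R$ do not depend on $\varepsilon$.

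\subsection{Separating the large jumps}

For a probability measure $\rho$, define
\[
P_4=\kappa_4+3\kappa_2^2-\int(y-\kappa_1)^4\,d\rho,\qquad
P_5=\frac15\Big(\kappa_5+10\kappa_2\kappa_3-\int(y-\kappa_1)^5\,d\rho\Big),
\]
\[
\dd(\rho)=\frac1{\kappa_2}\Big[P_5+\Big(2-\frac{\kappa_3}{2\kappa_2}\Big)P_4\Big].
\]
Thus $\dd(\rho)$ is the integral of a rational polynomial which depends only on $\eta$.

\begin{lemma}\label{lem:separate}
Let $(c,A)$ be an $\eta$-pair and let $\dd=\dd(\mu_{c,A})$. Then $\dd\ge0$, and the following assertions hold.
\begin{enumerate}
\item If $A$ is the direct sum of a matrix of square $1$ and of a diagonal matrix with entries at least $b$, then $\dd\le5\varepsilon$.
\item If $\dd\le\kappa_2$, there is a matrix $\tilde A$ with $c\|A-\tilde A\|_1\le C\sqrt{\dd/b}$ which, up to a permutation of the indices, is of the form $\tilde A_0\oplus\tilde D$. Here $\|\tilde A_0\|\le1$ and $c\operatorname{rank}\tilde A_0\le\varepsilon$, the matrix $\tilde D$ is diagonal, and $(c,\tilde D)$ is a $\nu_b$-pair.
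\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa_2'=c\sum_iA_{ii}^2$ and $\kappa_3'=c\sum_iA_{ii}(A^2)_{ii}$. We compute the centred moments of $\mu_{c,A}$ from \eqref{eq:exp}. The pieces with one edge are loops, and centring removes them. In orders $4$ and $5$ there remain the splittings with one or two pieces.

One piece gives $\kappa_4$ or $\kappa_5$. Two pieces meet in a single vertex, and each maximal run of consecutive edges of the cycle in the same piece is a closed walk at this vertex. After summation over the quotients, a piece whose runs have lengths $(2)$, $(3)$, $(1,1)$ or $(1,2)$ gives respectively $\kappa_2$, $\kappa_3$, $\kappa_2'$ or $\kappa_3'$. There are two non-crossing pairings and one crossing pairing of four points. There are five non-crossing and five crossing partitions of five points into a pair and a triple. The centred moments are therefore
\[
\kappa_4+2\kappa_2^2+\kappa_2'^2\qquad\text{and}\qquad\kappa_5+5\kappa_2\kappa_3+5\kappa_2'\kappa_3' .
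\]
Put $u=\kappa_2-\kappa_2'$ and $v=\kappa_3-\kappa_3'$. Then $P_4=2\kappa_2u-u^2$ and $P_5=\kappa_2'v+\kappa_3u$, which gives
\begin{equation}\label{eq:d}
\dd=\frac{\kappa_2'}{\kappa_2}(v+2u)+2u+\frac{\kappa_3}{2\kappa_2^2}u^2 .
\end{equation}

Let $m_i$ be the spectral measure of $A$ at the index $i$, and let $\varpi=\frac c2\sum_im_i\otimes m_i$. For real functions $h_1,h_2$,
\[
c\Tr\big(h_1(A)^\circ h_2(A)^\circ\big)=\iint\big(h_1(y)-h_1(y')\big)\big(h_2(y)-h_2(y')\big)\,d\varpi .
\]
In particular
\[
u=\iint(y-y')^2\,d\varpi,\qquad v+2u=\iint(y-y')^2(y+y'+2)\,d\varpi .
\]
The eigenvalues of $A$ are at least $-1$, so all the terms of \eqref{eq:d} are non-negative.

In case (1), the matrix $A^2$ is diagonal, so $v=0$. Also $u\le\varepsilon$, and \eqref{eq:d} gives $\dd\le5\varepsilon$.

In case (2), we have $u\le\kappa_2/2$. Hence $\kappa_2'\ge\kappa_2/2$ and $v+2u\le2\dd$. Let $h(y)=y1_{y>1}$, $A_1=h(A)$ and $A_0=A-A_1$. For $y,y'\in[-1,1]\cup[b,\infty)$,
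\[
(h(y)-h(y'))^2\le\frac4b\,(y-y')^2(y+y'+2).
\]
Indeed, the left-hand side vanishes if both points are in $[-1,1]$. Otherwise $y+y'+2\ge b$ and $|h(y)-h(y')|\le2|y-y'|$. It follows that $c\|A_1^\circ\|_2^2\le8\dd/b$.

Let $\hat A_1$ be the diagonal matrix given by \eqref{eq:hw}, and let $q$ be the projection on its range. This projection has rank $1/c$. Since $A_0A_1=0$, $\|A_0\|\le1$ and $\hat A_1\ge bq$, we have
\[
\|A_0q\|_2\le\|A_0(\hat A_1-A_1)\|_2\le2\|A_1^\circ\|_2 .
\]
Set $\tilde A=(1-q)A_0(1-q)+\hat A_1$. It has the required form. The matrix $A-\tilde A$ has rank at most $4/c$, and $\|A-\tilde A\|_2\le6\|A_1^\circ\|_2$. Hence $c\|A-\tilde A\|_1\le12\sqrt{8\dd/b}$.
\end{proof}

\subsection{The spectrum after separation}

Put $I(\rho)=\int\varphi\,d\rho-\frac1e\int\varphi\,d\nu_b$.

\begin{lemma}\label{lem:after}
If $\tilde A=\tilde A_0\oplus\tilde D$ is as in Lemma \ref{lem:separate}(2), then
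\[
\big|I(\mu_{c,\tilde A})-c\Psi(\tilde A_0)\big|\le C\varepsilon^2+Ce^{-R/(4k)}+C_R/b .
\]
\end{lemma}

\begin{proof}
Generators add under direct sums, and under sums of independent processes. So $\mu_{c,\tilde A}$ is also the limiting eigenvalue distribution of $Y+D$. Here $Y=X(c,\tilde A_0)$, and $D$ is an independent diagonal matrix whose entries are independent compound Poisson variables with L\'evy measure $\nu_b$.

A sum of two or more jumps is at least $2y_1-2\geq y_J+b$. Hence $D$ satisfies the hypothesis of Lemma \ref{lem:probe} with $s=1/e$, and $\E\tr\varphi(D)=\frac1e\int\varphi\,d\nu_b$.

By Lemma \ref{lem:block}, $\E\tr e^{|Y|}\le C$. The matrix $Y_R=Y1_{[-R,R]}(Y)$ thus satisfies $\E\tr|Y-Y_R|^\ell\le Ce^{-R/2}$ for $\ell\le k$. Replacing $Y$ by $Y_R$ changes $\E\tr\varphi(Y+D)$ by at most $Ce^{-R/(4k)}$, by \eqref{eq:pert}. It changes $\E\Psi(Y)/N$ by at most the same amount, by Lemma \ref{lem:holder}. Applying Lemma \ref{lem:probe} conditionally on $Y$, we obtain
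\[
\Big|I(\mu_{c,\tilde A})-\lim_N\frac{\E\Psi(Y)}N\Big|\le Ce^{-R/(4k)}+C_R/b .
\]

Write $\Psi(A)=\sum_Ta_T\lambda_A^0(T)$, a finite sum over Eulerian graphs. The limit above is $\sum_Ta_T\tau^0(T)$, where $\tau=\exp(c\lambda_{\tilde A_0})$. In \eqref{eq:exp}, the splittings with one piece contribute $c\Psi(\tilde A_0)$. By Lemma \ref{lem:holder}, every Eulerian graph $T$ satisfies $|c\lambda_{\tilde A_0}(T)|\le c\operatorname{rank}\tilde A_0\le\varepsilon$. The other splittings therefore contribute at most $C\varepsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:levy}]
Let $(c,A)$ be an $\eta$-pair, let $\rho=\mu_{c,A}$ and $\dd=\dd(\rho)$. If $\dd\le\kappa_2$, Lemmas \ref{lem:block}, \ref{lem:separate} and \ref{lem:after} give
\begin{equation}\label{eq:levyest}
\big|I(\rho)-c\Psi(\tilde A_0)\big|\le C\varepsilon^2+Ce^{-R/(4k)}+C_R/b+C_R\sqrt{\dd/b}.
\end{equation}
The last term is at most $\dd/40+10C_R^2/b$. Choose first $\varepsilon$, then $R$, then $b$, so that
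\[
C\varepsilon^2+Ce^{-R/(4k)}+\frac{C_R+10C_R^2}b\le\frac\varepsilon8\qquad\text{and}\qquad2\|\varphi\|_\infty\le\frac{b^2}{40}.
\]

Suppose that the machine does not halt. If $\dd\le\kappa_2$, then $\Psi(\tilde A_0)\le0$, and \eqref{eq:levyest} gives $I(\rho)-\dd/40\le\varepsilon/8$. If $\dd>\kappa_2\ge b^2$, the same bound holds because $I(\rho)\le2\|\varphi\|_\infty$.

Suppose that it halts. Form an $\eta$-pair $(c,\tilde A_0\oplus\tilde D)$ in which $\tilde A_0$ is a direct sum of copies of $A_\star$ and $\tilde D$ is diagonal. Then $c\Psi(\tilde A_0)=c\Tr\tilde A_0^2=\varepsilon$. Lemma \ref{lem:separate}(1) and Lemma \ref{lem:after} give $I(\rho)-\dd/40\ge3\varepsilon/4$.

It remains to replace $\varphi$ by a polynomial. By Lemma \ref{lem:block}, all $\eta$-pairs satisfy $\int e^{|y|}\,d\rho\le K$, for a constant $K$ computable from $\eta$. By Bernstein's weighted approximation theorem \cite[Chapter VI]{Koo}, there is a rational polynomial $p$ with
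\[
\sup_y\ e^{-|y|}\Big|p(y)-\varphi(y)+\frac1e\int\varphi\,d\nu_b\Big|<\frac\varepsilon{8K}.
\]
This supremum is computable, so $p$ can be found by exhaustive search. The quantity $\int p\,d\rho-\dd(\rho)/40$ is the integral of a rational polynomial. It is at most $\varepsilon/4$ for all $\eta$-pairs if the machine does not halt, and at least $5\varepsilon/8$ for one of them if it halts. An affine rescaling gives $f$, and Lemma \ref{lem:pairs} extends the upper bound to all of $\Levy(\eta)$.
\end{proof}

\section{Consequences}\label{sec:cons}

\begin{theorem}\label{th:cons}\leavevmode
\begin{enumerate}
\item There is no algorithm which, given finitely supported rational measures $\mu$ and $\nu$, enumerates non-strict rational polynomial inequalities whose solution set is the closure of the set of moment sequences of $\Horn(\mu,\nu)$. The same holds for $\Levy(\eta)$.
\item There is a positive $\cP$-L\'evy process in one self-adjoint variable, with a finitely supported spectral L\'evy measure $\eta$, whose eigenvalue moments at time $1$ are not those of any element of $\Levy(\eta)$, nor a limit of such moments.
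\end{enumerate}
\end{theorem}

\begin{proof}
We use the standard compactness argument, as in \cite{MIP}. Suppose that we associate effectively with each machine a set $K$ and a rational polynomial $F$ in finitely many coordinates. Assume that $K$ lies in a countable product of compact intervals with rational endpoints, and is cut out by an enumerable list of non-strict rational polynomial inequalities. Assume also that $\max_KF\ge1$ when the machine halts.

If $F<\frac12$ on $K$, then by compactness finitely many of the inequalities already imply it. Tarski's algorithm can verify such an implication. The machines for which $F<\frac12$ on $K$ thus form a recursively enumerable set of non-halting machines. Since the set of all non-halting machines is not recursively enumerable, some non-halting machine has $\max_KF\ge\frac12$.

For (1), suppose that the algorithm exists. The moments have computable bounds, by the compactness of the supports or by Lemmas \ref{lem:block} and \ref{lem:pairs}. Take for $K$ the solution set and $F=\int f\,d\rho$. The conclusion above contradicts Theorem \ref{th:horn} or Theorem \ref{th:levy}.

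For (2), take $\eta$ and $f$ from Theorem \ref{th:levy}. Let $K$ be the set of conditionally positive generators $\lambda$ such that $\lambda^0$ vanishes on non-Eulerian graphs and
\[
\lambda(C_k)=\int y^k\,d\eta\quad(k\ge1),\qquad|\lambda(T)|\le\int|y|^{|E(T)|}\,d\eta\quad(T\text{ Eulerian}).
\]
The coordinates are the real and imaginary parts of $\lambda(T)$, for $T$ Eulerian. Conditional positivity is an enumerable list of linear inequalities. Let $F(\lambda)$ be the value of $f$ on the moments $\exp(\lambda)(C_k)$.

By Lemma \ref{lem:holder}, the generator of the block model with phases of any $\eta$-pair lies in $K$. So $\max_KF\ge1$ when the machine halts. We obtain a non-halting machine and $\lambda\in K$ with $F(\lambda)\ge\frac12$. By Theorem \ref{th:fock}, $\lambda$ generates a positive $\cP$-L\'evy process. By Theorem \ref{th:levy}, $\int f\,d\rho\le0$ on $\Levy(\eta)$.
\end{proof}

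The measure $\eta$ is determined by the eigenvalue distributions at small times. Hence the family of eigenvalue distributions of this process is not that of any limit of permutation-invariant matricial L\'evy processes. The approximation theorem of \cite{BG,CaD} therefore does not extend from free to $\cP$-free L\'evy processes.

\section{Conclusion}

In classical and free probability in one variable, conditional positivity describes both the abstract infinitely divisible laws and the limits of sums of independent matrices. Under permutation invariance it still describes the abstract laws. The limits of matrices form a strictly smaller class, which no algorithm describes, and the difference is visible in the eigenvalues.

Several questions remain open.
\begin{enumerate}
\item Our measures $\mu$ and $\nu$ depend on the machine and use several scales. Is $\Horn(\mu,\nu)$ already uncomputable for one simple pair, such as the spectra of two projections?
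\item Theorem \ref{th:levy} prescribes the spectral L\'evy measure. Is the set of all limiting eigenvalue distributions at time $1$, with no condition at small times, uncomputable?
\item Theorem \ref{th:schoenberg} concerns deterministic distributions and does not give an integral formula for $\lambda$. Is there a L\'evy--Khintchine formula for conditionally positive generators, and does the theorem extend to non-deterministic $\cP$-distributions?
\item The process of Theorem \ref{th:cons} is obtained by a compactness argument. Can one give a simple explicit example?
\end{enumerate}

\end{document}
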